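\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{constr}[subsection]{Construction}
\newtheorem{exa}[subsection]{Example}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hck}{Hck}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dcal}{\mathcal{D}}
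\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\blambda}{\boldsymbol\lambda}
\newcommand{\ltau}{{}^{\tau}}
\newcommand{\ShtD}{\Sht^{\leqslant\blambda}_{\Dcal^\times,I_\bullet}}
\newcommand{\HckD}{\Hck^{\leqslant\blambda}_{\Dcal^\times,I_\bullet}}

\title[The properness criterion for $\mathcal{D}^\times$-shtukas]{A short proof of the properness criterion for moduli stacks of $\mathcal{D}^{\times}$-shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Dcal$ be a maximal order in a central division algebra $D$ over a global function field. We give an elementary proof of the criterion of E.~Lau and Choi--Kim--Park for properness of moduli stacks of $\Dcal^\times$-shtukas, with arbitrary bounds and with legs allowed at ramified places. Sufficiency is deduced from the divisor of one determinant, without the classification of $(D,\varphi)$-spaces. Necessity is proved by constructing a degenerating family directly, without stacks of complete homomorphisms.
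\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

For a Shimura variety, compactness depends on the group alone: it holds exactly when the group is anisotropic modulo its centre. For moduli stacks of shtukas the answer also depends on the bounds imposed at the legs, and this is already visible for the unit group of a division algebra.

Let $X$ be a smooth projective geometrically connected curve over $\FF_q$ with function field $F$. Let $D$ be a central division $F$-algebra of dimension $d^2$ and $\Dcal\subset D$ a maximal $\Ocal_X$-order. Write $\Ram(D)$ for the set of ramified places and $U\coloneqq X\setminus\Ram(D)$. Fix a non-empty finite set $I$, a partition $I_\bullet$ of $I$, and a tuple $\blambda=(\lambda_i)_{i\in I}$ of integer sequences $\lambda_i=(\lambda_{i,1}\geq\dots\geq\lambda_{i,d})$ with $\sum_{i,j}\lambda_{i,j}=0$. Fix also an id\`ele $a$ of positive degree. These data define a stack $\ShtD/a^\ZZ$ over $X^I$. We denote by $[c]_\QQ\in[0,1)$ the representative of $c\in\QQ/\ZZ$.

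\begin{thm}[{\cite[Theorem~A]{Lau}, \cite[Theorem~1.2]{CKP}}]\label{known-thm}
Each of the conditions
\begin{enumerate}
\item the restriction of $\ShtD/a^\ZZ$ to $U^I$ is proper over $U^I$,
\item $\ShtD/a^\ZZ$ is proper over $X^I$,
\end{enumerate}
is equivalent to the validity, for all integers $0<m<d$, of the inequality
\begin{equation}\label{eq:Lau}
\sum_{y\in\Ram(D)}[m\inv_y(D)]_\QQ\;>\;b_m\coloneqq\sum_{i\in I}\sum_{j=1}^{d-m}\lambda_{i,j}.
\end{equation}
\end{thm}

The statement over $U^I$ is due to E.~Lau, and the statement over $X^I$ is the main theorem of Choi, Kim and Park. Their proof has two substantial inputs. For sufficiency it uses Drinfeld's classification of $\varphi$-spaces, its extension to $(D,\varphi)$-spaces, and the description of the associated Dieudonn\'e modules. For necessity it quotes Lau's theorem, whose proof is based on a smoothness theorem for a stack of complete homomorphisms of $\Dcal$-modules. More recently, Ngo~Dac and Varshavsky \cite{NV} have compactified the stacks over $U^I$, using pseudo-complete homomorphisms and semistable reduction.

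In this paper we prove both directions without any of these inputs. We establish the following statement, which contains Theorem~\ref{known-thm} since properness is stable under base change.

\begin{thm}[Theorems~\ref{thm:proper} and~\ref{thm:nonproper}]\label{main-thm}
If \eqref{eq:Lau} holds for all $0<m<d$, then $\ShtD/a^\ZZ$ is proper over $X^I$. If it fails for some $0<m<d$, then the fibre of $\ShtD/a^\ZZ$ at some point of $U^I(\overline\FF_q)$ is not proper.
\end{thm}

Let us explain the argument. The \emph{failure} of \eqref{eq:Lau} means that there is an effective $\QQ$-divisor $Z$ of degree $b_m$ on $X_{\overline\FF_q}$ whose degree above each place $y$ is congruent to $m\inv_y(D)$ modulo $\ZZ$. We pass from a degeneration to such a divisor, and back.

A degeneration yields a Frobenius-stable $\Dcal$-subbundle of rank $dm$ in its special fibre. The divisor of the determinant of Frobenius on this subbundle, divided by $d$ and corrected at the legs, is the required $Z$. The congruence holds because two Frobenius structures on the same module differ by an automorphism whose determinant is a $d$th power. The position of the legs plays no role.

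Conversely, given $Z$, Lang's theorem provides two $\Dcal$-bundles $\Qcal$ and $\Kcal$ whose Frobenius maps have a zero and a pole along $Z$, respectively. We glue them along $Z$, so that the zero and the pole cancel. We then deform the result over $\overline\FF_q[[t]]$, one power of $t$ at a time. The obstructions lie in $H^1(\sHom_\Dcal(\Kcal,\Qcal))$, and this group can be killed in advance by twisting $\Qcal$.

We fix notation in \S\ref{sec-notation} and recall the moduli stacks in \S\ref{sec-shtuka}. The determinant is computed in \S\ref{sec-det}. Sufficiency is proved in \S\ref{sec-valcrit} and necessity in \S\ref{sec-degeneration}.

\subsection*{Relation to earlier work}
The outline of the proof of sufficiency is Lau's \cite[\S3]{Lau}, and the idea of adding up the local estimates at \emph{all} ramified places, whether or not they carry a leg, is from \cite[\S6]{CKP}. For simple $(D,\varphi)$-spaces, Lemma~\ref{lem:det} is proved in \cite[\S5]{CKP} through the classification, extending \cite[Proposition~2.5]{Lau}. Our point is that it concerns only the Kottwitz invariant (\emph{cf.} \cite{Kottwitz}, \cite{HK}), which can be computed by hand. Lemma~\ref{lem:lattice} is Drinfeld's \cite[Proposition~3.2]{Drinfeld}, and Lemma~\ref{lem:extend} follows \cite[Proposition~3.1]{Drinfeld} and \cite[Lemma~1.16]{Lau}; we include their proofs. Deducing quasi-compactness from irreducibility is standard (\emph{cf.} \cite{Lafforgue97}, \cite[Proposition~1.11]{Lau}), although we do so without Harder--Narasimhan filtrations.

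In \S\ref{sec-degeneration}, the special fibre of our family is a two-step degenerate shtuka of the kind studied in \cite{Drinfeld}, \cite{Lafforgue98} and \cite{Lau}. The lifting argument adapts Drinfeld's proof of smoothness for stacks of shtukas. Covers of $X$ that are inert at the ramified places are used in \cite[\S4]{CKP} to produce basic points, and the final contradiction is a form of the local irreducibility argument in \cite[\S3]{CKP}. No result of \cite{Lau}, \cite{CKP} or \cite{NV} is assumed below.

\section{Notations and preliminaries}\label{sec-notation}

\subsection{General conventions}
The letter $k$ denotes an algebraically closed field containing $\FF_q$. For an $\FF_q$-scheme or $\FF_q$-algebra $S$, let $X_S$ be the base change of $X$ and $\tau$ its endomorphism $\mathrm{id}_X\times\mathrm{Frob}_{q,S}$. Pullback by $\tau$ is written $\ltau(-)$. On $X_k$ and on its function field $k(X)$, the map $\tau$ is an automorphism. It preserves degrees, and it permutes cyclically the points above each closed point $y\in X$. For a $\QQ$-divisor $W$ on $X_k$, or on a finite cover of $X_k$, we let $\deg_yW$ be the sum of its coefficients at the points above $y$.

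We use Lang's theorem in two forms. First, a finite-dimensional $k$-vector space with a bijective $q$-semilinear endomorphism is the scalar extension of its $\FF_q$-space of fixed vectors. Second, for a smooth projective geometrically connected curve $Y/\FF_q$, the map $\Lcal\mapsto\ltau\Lcal\otimes\Lcal^{-1}$ is surjective on $\Pic^0(Y_k)$.

\subsection{Central simple algebras}\label{ssec-CSA}
Let $y$ be a place of $F$, with uniformiser $\varpi$ and residue field $\kappa_y$. Let $E/F_y$ be the unramified extension of degree $d$, with arithmetic Frobenius $\sigma$. Local invariants are normalised as usual: $\inv_y(D)=s/d$ means that
\begin{equation}\label{eq:cyclic}
D_y\cong\bigoplus_{j=0}^{d-1}Eu^j,\qquad u^d=\varpi^s,\qquad uc=\sigma(c)u\quad(c\in E).
\end{equation}
By class field theory, the invariants have sum zero, and the least common multiple of their orders is $d$. If $e$ is the order of $\inv_y(D)$, then the completion $\Dcal_y$ is isomorphic to $M_{d/e}(\Ocal_\Delta)$, where $\Ocal_\Delta$ is the valuation ring of a central division $F_y$-algebra $\Delta$ of index $e$. The ramification index and the residue degree of $\Delta/F_y$ both equal $e$. See \cite[\S\S14, 17, 31, 32]{Reiner}.

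For $x\in X(k)$, let $\Ocal_x=k[[z]]$ be the completed local ring of $X_k$, and put $\Dcal_x\coloneqq\Dcal\otimes_{\Ocal_X}\Ocal_x$, an order in $M_d(k((z)))$. Let $e_x$ be the order of $\inv_y(D)$ if $x$ lies above $y\in\Ram(D)$, and let $e_x=1$ otherwise.

\begin{lem}\label{lem:local}
Let $\Lambda$ be a right $\Dcal_x$-module that is finite free over $\Ocal_x$. Then $\Lambda$ is projective. If its $\Ocal_x$-rank is $d$, then the $\Dcal_x$-stable lattices in $\Lambda[1/z]$ form an increasing chain $\Lambda(c)$, $c\in\frac1{e_x}\ZZ$, with
\[
\Lambda(0)=\Lambda,\qquad\Lambda(c-1)=z\Lambda(c),\qquad\dim_k\Lambda(c)/\Lambda(c')=d(c-c')\quad(c\geq c').
\]
\end{lem}
\begin{proof}
Put $e=e_x$. Let $\Pi$ be a uniformiser of $\Delta$ in the ramified case, and $\Pi=z$ otherwise. Then $\Pi\Dcal_x=\Dcal_x\Pi$, $\Pi^e\Dcal_x=z\Dcal_x$ and $\Dcal_x/\Pi\Dcal_x\cong M_{d/e}(k)^e$, so $\Pi$ generates the radical. A projective cover of $\Lambda$ is bijective modulo $\Pi$. As $\Pi$ is injective on $\Lambda$, the kernel $J$ of the cover satisfies $J=J\Pi$, and so $J=0$. If $\Lambda$ has rank $d$, then $\Lambda/\Lambda\Pi$ has dimension $d/e$ and is therefore simple. Thus every proper submodule of $\Lambda$ lies in $\Lambda\Pi$. The same holds for each $\Lambda\Pi^j$, so we can take $\Lambda(c)=\Lambda\Pi^{-ec}$.
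\end{proof}

\subsection{$\Dcal$-bundles}
A \emph{$\Dcal$-bundle} on $X_S$ is a vector bundle with a right action of the pullback of $\Dcal$. \emph{Rank} and \emph{degree} always refer to the underlying vector bundle. By Lemma~\ref{lem:local}, $\Dcal$-bundles on $X_k$ are locally projective over $\Dcal$. A $\Dcal$-bundle is \emph{invertible} if it is locally free on one generator over $\Dcal$; such bundles are equivalent to $\Dcal^\times$-torsors, and form the stack $\Bun_{\Dcal^\times}$. For noetherian $S$, Nakayama's lemma shows that a $\Dcal$-bundle of rank $d^2$ is invertible as soon as its fibre at each closed point is generated by one element.

\section{Moduli stacks of \texorpdfstring{$\Dcal^\times$}{D*}-shtukas}\label{sec-shtuka}

\subsection{Bounded modifications}
Write $I_\bullet=(I_1,\dots,I_r)$. An $S$-point of the Hecke stack consists of legs $x_i\in X(S)$, invertible $\Dcal$-bundles $\Ecal_0,\dots,\Ecal_r$ on $X_S$, and isomorphisms between $\Ecal_{j-1}$ and $\Ecal_j$ away from the graphs of the legs indexed by $I_j$. Let
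\[
\psi\colon\Ecal_r\dashrightarrow\Ecal_0
\]
be the composite. When the legs are pairwise disjoint, $\psi$ determines the intermediate bundles. We say that $\psi$ has \emph{type $\blambda$} if the legs are pairwise disjoint and lie in $U$, and if \'etale locally along each $x_i$, for suitable identifications of $\Dcal$, $\Ecal_r$ and $\Ecal_0$ with $M_d(\Ocal)$, the map $\psi$ is left multiplication by
\begin{equation}\label{eq:gi}
g_i=\diag(z_i^{\lambda_{i,1}},\dots,z_i^{\lambda_{i,d}}),
\end{equation}
where $z_i$ is an equation of the graph of $x_i$. The bounded Hecke stack $\HckD$ is the closure of the locus of type $\blambda$. This locus is smooth over $X^I$, so it has the same closure as its generic fibre. Hence this is the bound by Beilinson--Drinfeld Schubert varieties used in \cite[\S3]{CKP}, with the same signs.

For each $k$-point of $\HckD$ and each $1\leq m\leq d$ we have
\begin{gather}
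\psi(\Ecal_r)\subset\Ecal_0\Big(-\sum_{i\in I}\lambda_{i,d}\,x_i\Big),\label{eq:bound1}\\
\psi\big(\textstyle\bigwedge^{dm}\Ecal_r\big)\subset\big(\textstyle\bigwedge^{dm}\Ecal_0\big)(-dP),\quad\text{where }P\coloneqq\displaystyle\sum_{i\in I}\sum_{j>d-m}\lambda_{i,j}\,x_i.\label{eq:bound2}
\end{gather}
Indeed, these are closed conditions, and they hold in type $\blambda$ because $g_i$ acts diagonally on $M_d(\Ocal)$ with each entry repeated $d$ times. Note that $\deg P=-b_m$.

\begin{defn}
A \emph{weak shtuka} over $S$ is an $S$-point of $\HckD$ together with a $\Dcal$-linear map $\alpha\colon\ltau\Ecal_0\to\Ecal_r$. It is a \emph{shtuka} if $\alpha$ is an isomorphism, and $\ShtD$ is the stack of shtukas. For a weak shtuka over a field, we write $V$ for the generic fibre of $\Ecal_0$, and $\varphi\colon V\to V$ for the $\tau$-linear map induced by $\psi\circ\alpha$. It commutes with $D$.
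\end{defn}

The id\`ele $a$ acts by twisting with the associated line bundle. Thus $\ShtD/a^\ZZ$ is identified with the open and closed substack of $\ShtD$ on which $0\leq\deg\Ecal_0<d^2\deg a$.

\subsection{Foundational results}\label{ssec-facts}
We use the following general facts, as does \cite{CKP}.
\begin{enumerate}
\item\label{fact:hecke} The morphism $\HckD\to\Bun_{\Dcal^\times}$ given by $\Ecal_0$ is representable and proper \cite[Propositions~3.9,~3.12]{ARH}.
\item\label{fact:sep} $\ShtD$ is a separated Deligne--Mumford stack, locally of finite type over $\FF_q$ \cite[Theorem~3.15]{ARH}.
\item\label{fact:ft} The forgetful morphism $\Bun_{\Dcal^\times}\to\Bun_{\GL_{d^2}}$ is of finite type \cite[\S I.2, Lemme~2]{Lafforgue97}. By (\ref{fact:hecke}), so is the morphism $\ShtD\to\Bun_{\GL_{d^2}}$ given by $\Ecal_0$.
\item\label{fact:val} A separated Deligne--Mumford stack of finite type over a field is proper if and only if, for every algebraically closed extension $k$, each $k((t))$-point extends over the valuation ring of some finite extension of $k((t))$ \cite[\S7]{LMB}.
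\end{enumerate}

\section{The determinant of Frobenius}\label{sec-det}

Let $\Ncal$ be a $\Dcal$-bundle on $X_k$ with generic fibre $N$. Its rank is a multiple of $d$, say $dm$. Let $\varphi\colon N\to N$ be a $\tau$-linear bijection commuting with $D$. We write $\dv(\Ncal,\varphi)$ for the divisor of the rational map $\det\varphi\colon\ltau\det\Ncal\dashrightarrow\det\Ncal$. It has degree $0$, since $\tau$ preserves degrees.

\begin{lem}\label{lem:det}
For every place $y$ we have $\frac1d\deg_y\dv(\Ncal,\varphi)\equiv m\inv_y(D)\bmod\ZZ$.
\end{lem}
\begin{proof}
Put $f=[\kappa_y:\FF_q]$, and choose $x\in X(k)$ above $y$. The completion $L=k((\varpi))$ of $k(X)$ at $x$ contains the field $E$ of \S\ref{ssec-CSA}, and $\sigma\coloneqq\tau^f$ acts on $L$, extending the Frobenius of $E/F_y$. The valuation of the determinant of a $\sigma$-linear bijection does not depend on the basis. Since $\tau$ permutes the $f$ points above $y$ cyclically, this valuation for $\varphi^f$ acting on $N\otimes L$ is $\deg_y\dv(\Ncal,\varphi)$.

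In the notation of \eqref{eq:cyclic}, the simple right module over $D\otimes_FL\cong M_d(L)$ is $S=L\otimes_ED_y$. It carries the $\sigma$-linear bijection $\varphi_0(c\otimes w)=\sigma(c)\otimes uw$, which commutes with $D$ and has determinant $\pm\varpi^s$ in the basis $(1\otimes u^j)_j$. Identify $N\otimes L$ with $S^{\oplus m}$. Then $\varphi^f=g\circ\varphi_0^{\oplus m}$ for a $D\otimes_FL$-linear automorphism $g$, that is, for some $g\in\GL_m(L)$. The determinant of $g$ on $S^{\oplus m}$ is $(\det g)^d$. Hence $\deg_y\dv(\Ncal,\varphi)\equiv ms\bmod d$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that \eqref{eq:Lau} holds for all $0<m<d$. Then for any weak shtuka over $k$, a non-zero $D$-stable subspace $N\subset V$ with $\varphi(N)=N$ is equal to $V$.
\end{prop}
\begin{proof}
Write $\dim N=dm$, and let $\Ncal\subset\Ecal_0$ be the subbundle with generic fibre $N$. Since $\det\Ncal$ is a subbundle of $\bigwedge^{dm}\Ecal_0$ and $\alpha$ has no poles, \eqref{eq:bound2} shows that
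\[
Z\coloneqq\tfrac1d\dv(\Ncal,\varphi)-P
\]
is effective. As $P$ has integer coefficients, Lemma~\ref{lem:det} gives $\deg_yZ\geq[m\inv_y(D)]_\QQ$ for all $y$. Therefore $b_m=\deg Z\geq\sum_y[m\inv_y(D)]_\QQ$, and so $m=d$.
\end{proof}

\section{Valuative criterion}\label{sec-valcrit}

\subsection{Lattices}\label{ssec-lattices}
Put $A=k[[t]]$ and $K=k((t))$. A finite extension of $K$ is again of this form, and we keep the same letters after passing to one. Let $\xi$ be the generic point of the special fibre of $X_A$. Its local ring $R$ is a discrete valuation ring containing $F$, with uniformiser $t$, fraction field $K(X)$ and residue field $k(X)$. We have $\tau(R)\subset R$ and $\tau(t)=t^q$.

Fix a shtuka over $K$. An $R$-lattice $M\subset V$ is called \emph{stable} if it is stable under $D$ and $\varphi$.

\begin{lem}\label{lem:lattice}
After a finite extension of $K$, there is a stable lattice $M$ such that $\varphi$ is not nilpotent on $M/tM$.
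\end{lem}
\begin{proof}
Take $0\neq v\in V$, and let $\varphi^nv=\sum_{j<n}c_j\varphi^jv$ be the first linear relation among its iterates. Some $c_j$ is non-zero, as $\varphi$ is injective. Replacing $v$ by $t^sv$ multiplies $c_j$ by $t^{s(q^n-q^j)}$. Take $s=\max_j\big(-\val(c_j)/(q^n-q^j)\big)$, adjoining a root of $t$ if necessary. Then all $c_j$ lie in $R$ and one of them is a unit. So $M_1=\bigoplus_{j<n}R\varphi^jv$ is $\varphi$-stable and $\varphi^nv\notin tM_1$. Since $M_1/tM_1$ has dimension $n$, the map $\varphi$ is not nilpotent on it.

Let $M_0$ be any $D$-stable lattice. As $\tau(t)=t^q$, the lattice $t^cM_0$ is stable for $c\gg0$, and then so is $M=M_1D+t^cM_0$. If $\varphi$ were nilpotent on $M/tM$, then its iterates would tend to $0$ uniformly on $M$, hence on $M_1$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:extend}
For any stable lattice $M$, the shtuka extends to a weak shtuka over $A$ such that $\Ecal_0$ has stalk $M$ at $\xi$.
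\end{lem}
\begin{proof}
The sections of $\Ecal_0$ that lie in $M$ at $\xi$ form a reflexive coherent sheaf on the regular surface $X_A$, hence a $\Dcal$-bundle. We check that it is invertible. Let $x\in X(k)$, put $B=\Dcal_x/z\Dcal_x$, and let $T$ be the restriction of the bundle to the constant section $x\times\Spec A$. By Lemma~\ref{lem:local}, applied to the special fibre, $T/tT$ is projective over $B$. A $B$-linear section of $T\to T/tT$ gives $T\cong(T/tT)\otimes_kA$. Now $T[1/t]\cong B\otimes_kK$, and finite-dimensional $B$-modules that become isomorphic over a field extension are isomorphic (Noether--Deuring). So $T/tT\cong B$, as required.

By \S\ref{ssec-facts}(\ref{fact:hecke}), the point of $\HckD$ extends to $A$ with this $\Ecal_0$. The graphs of the legs do not contain $\xi$, so $\psi$ is an isomorphism at $\xi$. Hence $\varphi(M)\subset M$ says that $\alpha$ is regular at $\xi$. Being regular in codimension one, it is regular on $X_A$.
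\end{proof}

\begin{thm}\label{thm:proper}
If \eqref{eq:Lau} holds for all $0<m<d$, then $\ShtD/a^\ZZ$ is proper over $\FF_q$, and hence over $X^I$.
\end{thm}
\begin{proof}
We first prove quasi-compactness. Put $c=-\sum_i\lambda_{i,d}\geq0$, and fix an effective divisor $H$ on $X$ such that $H^0(X,\Dcal(H))$ contains an $F$-basis $(\delta_l)$ of $D$. Consider a shtuka over $k$, a line subbundle $\Lcal\subset\Ecal_0$, and a vector $v$ spanning its generic fibre. Let $V_n\subset V$ be the span of the vectors $\varphi^j(v)\delta_l$ with $0\leq j<n$. These subspaces are $D$-stable, so their dimensions are multiples of $d$. If $V_n=V_{n+1}$, then $V_n=V$ by Proposition~\ref{prop:key}. Hence $V_d=V$. By \eqref{eq:bound1}, the vector $\varphi^j(v)\delta_l$, if non-zero, spans a line subbundle of degree at least $\deg\Lcal-jc-\deg H$. Choosing a basis of $V$ among these vectors, we obtain
\[
\deg\Ecal_0\geq d^2(\deg\Lcal-dc-\deg H).
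\]
Thus on $\ShtD/a^\ZZ$ the degrees of the line subbundles of $\Ecal_0$ are uniformly bounded above. Vector bundles of given rank and degree with such a bound form a bounded family: by Serre duality, a fixed twist of their duals is globally generated with vanishing $H^1$. By \S\ref{ssec-facts}(\ref{fact:ft}), the stack $\ShtD/a^\ZZ$ is of finite type.

Now take a shtuka over $K$. After a finite extension, choose $M$ as in Lemma~\ref{lem:lattice}, and extend the shtuka by Lemma~\ref{lem:extend}. The subspace $N=\bigcap_n\varphi^n(M/tM)$ is non-zero and $D$-stable, and $\varphi(N)=N$. Proposition~\ref{prop:key}, applied to the special fibre, gives $N=M/tM$. So $\alpha$ is an isomorphism at $\xi$, as well as on $X_K$. Its determinant therefore vanishes nowhere, and we have a shtuka over $A$. We conclude by \S\ref{ssec-facts}(\ref{fact:sep}) and (\ref{fact:val}).
\end{proof}

\section{Degenerating families}\label{sec-degeneration}

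In this section $k=\overline\FF_q$, and we assume that \eqref{eq:Lau} \emph{fails} for a fixed $0<m<d$. In particular $d>1$, so $\Ram(D)$ is non-empty. Since the local invariants have sum zero, $b_m-\sum_y[m\inv_y(D)]_\QQ$ is a non-negative integer.

\subsection{Inert covers}\label{ssec-covers}
An \emph{inert cover} is a finite morphism $\pi\colon Y\to X$ from a smooth projective geometrically connected curve over $\FF_q$, such that each $y\in\Ram(D)$ has a single preimage, at which $\pi$ is \'etale. Inert covers exist in every degree $n$. Indeed, by weak approximation there is a monic polynomial of degree $n$ over $F$ that is integral with irreducible reduction at each ramified place, and Eisenstein at one further place. The last condition ensures geometric connectedness.

A \emph{$\Dcal$-line} on $Y_k$ is a vector bundle of rank $d$ with a right action of $\pi^*\Dcal$. By Tsen's theorem $D\otimes_Fk(Y)\cong M_d(k(Y))$, so $\Dcal$-lines exist and all have isomorphic generic fibres. A \emph{fractional divisor} is a finite sum $W=\sum_{w\in Y(k)}c_ww$ with $c_w\in\frac1{e_{\pi(w)}}\ZZ$. The completion of $\pi^*\Dcal$ at $w$ is either a matrix algebra or $\Dcal_{\pi(w)}$. So Lemma~\ref{lem:local} defines the twist $\Lcal(W)$ of a $\Dcal$-line $\Lcal$, and shows that every $\Dcal$-line is isomorphic to a twist of $\Lcal$. Twisting is compatible with $\tau$, and has its usual meaning for integral $W$.

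\begin{lem}\label{lem:Lang}
Let $\pi\colon Y\to X$ be an inert cover of degree $n$. Let $W$ be a fractional divisor of degree $0$ such that $\deg_yW\equiv n\inv_y(D)\bmod\ZZ$ for all $y\in\Ram(D)$. Then there is a $\Dcal$-line $\Lcal$ with $\ltau\Lcal\cong\Lcal(-W)$.
\end{lem}
\begin{proof}
Take any $\Dcal$-line $\Lcal_0$ and an isomorphism $\ltau\Lcal_0\cong\Lcal_0(-C)$. The induced map $\varphi$ satisfies $\dv(\pi_*\Lcal_0,\varphi)=d\,\pi_*C$. Hence $\deg C=0$, and $\deg_y(C-W)\in\ZZ$ for all $y\in\Ram(D)$ by Lemma~\ref{lem:det}. Since $\tau$ permutes the points of $Y_k$ above $y$ cyclically, there is a fractional divisor $G$ such that $C-W-(\ltau G-G)$ is integral. This divisor has degree $0$, so by Lang's theorem we can make it principal by adding an integral divisor to $G$. Then $\Lcal=\Lcal_0(G)$ has the required property.
\end{proof}

We now construct the special fibre of the family.

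\begin{prop}\label{prop:boundary}
There exist distinct points $x_i\in U(k)$, an exact sequence $0\to\Kcal\to\Ecal\to\Qcal\to0$ of $\Dcal$-bundles on $X_k$ with $\Ecal$ invertible and $\Qcal$ of rank $dm$, and a modification
\[
\psi\colon\ltau\Qcal\oplus\ltau\Kcal\dashrightarrow\Ecal
\]
of type $\blambda$ with legs $(x_i)$, such that
\begin{enumerate}
\item\label{bd:transversal} the induced rational map $\ltau\Qcal\dashrightarrow\Qcal$ is generically an isomorphism;
\item\label{bd:H1} $H^1(X_k,\sHom_\Dcal(\Kcal,\Qcal))=0$.
\end{enumerate}
\end{prop}
\begin{proof}
By assumption there is a $\QQ$-divisor
\[
Z=\sum_{y\in\Ram(D)}c_yw_y,\qquad c_y\geq0,\qquad c_y\equiv m\inv_y(D)\bmod\ZZ,\qquad\deg Z=b_m,
\]
where $w_y\in X(k)$ is a point above $y$. Choose inert covers $\pi_1\colon Y_1\to X$ and $\pi_2\colon Y_2\to X$ of degrees $d-m$ and $m$. For $\nu=1,2$, lift each $w_y$ to a point $w_{y,\nu}\in Y_\nu(k)$, and put $Z_\nu=\sum_yc_yw_{y,\nu}$. Choose distinct $x_i\in U(k)$ over which both covers are \'etale. Label the preimages of $x_i$ in $Y_1(k)$ by $x_{i,j}$ with $1\leq j\leq d-m$, and those in $Y_2(k)$ by $x_{i,j}$ with $d-m<j\leq d$. The divisors
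\[
P_1=\sum_{i\in I}\sum_{j\leq d-m}\lambda_{i,j}x_{i,j},\qquad P_2=\sum_{i\in I}\sum_{j>d-m}\lambda_{i,j}x_{i,j}
\]
have degrees $b_m$ and $-b_m$. As $-c_y\equiv(d-m)\inv_y(D)$, Lemma~\ref{lem:Lang} gives $\Dcal$-lines $\Lcal_\nu$ on $Y_{\nu,k}$ with
\begin{equation}\label{eq:L12}
\ltau\Lcal_1\cong\Lcal_1(Z_1-P_1),\qquad\ltau\Lcal_2\cong\Lcal_2(-Z_2-P_2).
\end{equation}
Set $\Kcal=\pi_{1*}\Lcal_1$ and $\Qcal=\pi_{2*}\Lcal_2$.

Twisting $\Lcal_2$ by a $\tau$-invariant fractional divisor preserves \eqref{eq:L12}, and we use this freedom twice. First, by Lemma~\ref{lem:local}, we can twist by fractional multiples of the divisors $\pi_2^{-1}(y)$ so that the completed stalk of $\Lcal_2$ at $w_{y,2}$ is isomorphic, over $\Dcal_{w_y}$, to that of $\Lcal_1(Z_1)$ at $w_{y,1}$. Second, we twist by the pullback of a sufficiently ample divisor on $X$, which keeps this property and ensures (\ref{bd:H1}). The isomorphisms of stalks give
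\[
\pi_{1*}\big(\Lcal_1(Z_1)/\Lcal_1\big)\cong\pi_{2*}\big(\Lcal_2/\Lcal_2(-Z_2)\big)\eqqcolon\Tcal.
\]
The torsion sheaf $\Tcal$ is supported away from the legs, so we can form the $\Dcal$-bundles
\[
\Ecal=\pi_{1*}\Lcal_1(Z_1)\times_\Tcal\pi_{2*}\Lcal_2,\qquad
\Ecal'=\pi_{1*}\Lcal_1(Z_1-P_1)\times_\Tcal\pi_{2*}\Lcal_2(-P_2).
\]
Project $\Ecal$ to its second factor and $\Ecal'$ to its first. By \eqref{eq:L12} we get exact sequences
\[
0\to\Kcal\to\Ecal\to\Qcal\to0,\qquad0\to\ltau\Qcal\to\Ecal'\to\ltau\Kcal\to0.
\]
Both split locally by Lemma~\ref{lem:local}, and the second splits globally by (\ref{bd:H1}). Identify $\Ecal'$ with $\ltau\Qcal\oplus\ltau\Kcal$ by a splitting, and let $\psi\colon\Ecal'\dashrightarrow\Ecal$ be the identity on generic fibres. Then (\ref{bd:transversal}) holds. The map $\psi$ is an isomorphism away from the legs. At $x_i$ the completed stalk of $\Ecal$ is a sum $\bigoplus_j\Lambda_j$ of modules of rank $d$ indexed by the points $x_{i,j}$, and that of $\Ecal'$ is $\bigoplus_jz_i^{\lambda_{i,j}}\Lambda_j$. So $\psi$ has the form \eqref{eq:gi}.

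It remains to see that $\Ecal$, and hence $\Ecal'$, is invertible. Over $U$ this is automatic. Let $y\in\Ram(D)$. On $y\times\Spec k$ we have $\ltau\Ecal\cong\ltau\Qcal\oplus\ltau\Kcal\cong\Ecal$. By Lang's theorem, the restriction of $\Ecal$ to this scheme descends to a module over $\Dcal\otimes\kappa_y$, which is projective and of dimension $d^2$ over $\kappa_y$. Since $\Dcal\otimes\kappa_y\cong M_{d/e}(\Ocal_\Delta/\varpi)$ is a matrix ring over a local ring, its finite projective modules are determined by their dimension. So this module is free on one generator.
\end{proof}

\begin{constr}\label{constr:dagger}
Let $S$ be $A=k[[t]]$ or $A_n=A/(t^n)$. For a $\Dcal$-bundle $\Ecal$ on $X_S$ and a $\Dcal$-stable subbundle $\Kcal$, put
\[
\Ecal^\dagger\coloneqq(\ltau\Ecal\oplus\ltau\Kcal)\big/\{(v,-tv):v\in\ltau\Kcal\},
\]
and let $\alpha\colon\ltau\Ecal\to\Ecal^\dagger$ be induced by the first inclusion. Then $\Ecal^\dagger$ is a $\Dcal$-bundle whose formation commutes with reduction modulo powers of $t$. The map $\alpha$ becomes an isomorphism after inverting $t$. Modulo $t$ we have $\Ecal^\dagger=\ltau(\Ecal/\Kcal)\oplus\ltau\Kcal$, and $\alpha$ is the quotient map onto the first summand.
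\end{constr}

Thus the modification in Proposition~\ref{prop:boundary} is a map $\psi\colon\Ecal^\dagger\dashrightarrow\Ecal$ over $A_1=k$.

\begin{prop}\label{prop:lift}
The triple $(\Kcal,\Ecal,\psi)$ of Proposition~\ref{prop:boundary} lifts to a triple $(\widetilde\Kcal,\widetilde\Ecal,\widetilde\psi)$ over $A$ such that $\widetilde\psi\colon\widetilde\Ecal^\dagger\dashrightarrow\widetilde\Ecal$ defines an $A$-point of $\HckD$ with constant legs $(x_i)$.
\end{prop}
\begin{proof}
By Tsen's theorem and the theory of elementary divisors, each $x_i$ has an affine neighbourhood $U_i\subset U_k$, containing no other leg, on which $\Dcal\cong M_d(\Ocal)$ and $\psi=g_i$ in suitable trivialisations. We construct compatible lifts $(\Kcal^{(n)},\Ecal^{(n)},\psi^{(n)})$ over $A_n$, such that $\Kcal^{(n)}$ is locally a direct summand of the $\Dcal$-module $\Ecal^{(n)}$, and $\psi^{(n)}=g_i$ in suitable trivialisations over $U_i$. Suppose that the $n$th lift is given.

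As $qn\geq n+1$, the Frobenius of $A_{n+1}$ factors through a map $\rho\colon A_n\to A_{n+1}$. Apply Construction~\ref{constr:dagger} to $\Kcal^{(n)}\subset\Ecal^{(n)}$, with base change along $\rho$ in place of $\ltau(-)$. We obtain a lift $\Gcal$ of $(\Ecal^{(n)})^\dagger$ to $A_{n+1}$, and $\Gcal=(\Ecal^{(n+1)})^\dagger$ for \emph{every} lift $\Kcal^{(n+1)}\subset\Ecal^{(n+1)}$ of the given pair.

Lift the trivialisation of $(\Ecal^{(n)})^\dagger$ over each $U_i$ to $\Gcal$. Glue the restriction of $\Gcal$ to the complement of the legs with the trivial $\Dcal$-bundles over the $U_i$ by means of the $g_i$. This gives a lift $\Ecal^{(n+1)}$ of $\Ecal^{(n)}$ and a lift $\psi^{(n+1)}\colon\Gcal\dashrightarrow\Ecal^{(n+1)}$ of $\psi^{(n)}$ of the required form.

Since idempotents lift, $\Kcal^{(n)}$ lifts locally to a direct summand of $\Ecal^{(n+1)}$. Any other local lift is the graph of a homomorphism, divisible by $t^n$, from this summand to a complement. So the local lifts form a torsor under $\sHom_\Dcal(\Kcal,\Qcal)$. By Proposition~\ref{prop:boundary}(\ref{bd:H1}) there is a global lift $\Kcal^{(n+1)}$, which completes the induction.

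The poles of $\psi^{(n)}$ and of its inverse have order at most $\max_{i,j}|\lambda_{i,j}|$. Hence Grothendieck's existence theorem algebraises the bundles, the inclusion, and both of these maps. The resulting $A$-point of the Hecke stack lies in the closed substack $\HckD$, since it does so modulo every $t^n$.
\end{proof}

\begin{thm}\label{thm:nonproper}
If \eqref{eq:Lau} fails for some $0<m<d$, then the fibre of $\ShtD/a^\ZZ$ at the point $(x_i)\in U^I(k)$ of Proposition~\ref{prop:boundary} is not proper.
\end{thm}
\begin{proof}
Proposition~\ref{prop:lift} and Construction~\ref{constr:dagger} give a weak shtuka over $A$ with $\Ecal_0=\widetilde\Ecal$ and $\Ecal_r=\widetilde\Ecal^\dagger$, whose restriction to $K$ is a shtuka. In the notation of \S\ref{ssec-lattices}, the stalk $M=\widetilde\Ecal_\xi$ is a stable lattice. Let $N\subset M/tM$ be the generic fibre of $\psi(\ltau\Qcal)$. It is $D$-stable of dimension $dm$, and $\varphi(N)=N$ by Proposition~\ref{prop:boundary}(\ref{bd:transversal}).

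Suppose that the fibre is proper. Then, after a finite extension of $K$, our shtuka extends to a shtuka over $A$ with the same legs. The extension of $K$ changes neither $M/tM$ nor $N$. Let $M'\subset V$ be the stalk at $\xi$ of the new model. As $\varphi$ is bijective on $M'/tM'$, it maps $t^cM'\setminus t^{c+1}M'$ into $t^{qc}M'\setminus t^{qc+1}M'$ for each $c\in\ZZ$. So $M'$ is the set of vectors whose iterates are bounded, and $tM'$ is the set of vectors whose iterates tend to $0$. It follows that $M\subset M'$, and that every element in the kernel of $M/tM\to M'/tM'$ is killed by a power of $\varphi$. Hence $N$ embeds in $M'/tM'$.

Thus $N$ is the generic fibre of a $\Dcal$-stable subbundle $\Ncal$ of a shtuka over $k$ with legs in $U$. Above $y\in\Ram(D)$, the map $\psi\circ\alpha$ of this shtuka is an isomorphism, and so it identifies the subbundles $\ltau\Ncal$ and $\Ncal$ there. Therefore $\deg_y\dv(\Ncal,\varphi)=0$. By Lemma~\ref{lem:det}, $m\inv_y(D)=0$ for every $y$. So $d$ divides $m$, which is absurd.
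\end{proof}

\begin{exa}
Let $d=2$ and $\blambda=((1,0),(0,-1))$, so that $m=1$ and $b_1=1$. The divisor $Z$ must have degree $1$, and degree at least $\frac12$ above each ramified place. It exists only when $D$ is ramified at exactly two places $y,y'$, and then $Z=\frac12(w_y+w_{y'})$. In that case both covers are trivial, and the degeneration is obtained by glueing along $Z$ two $\Dcal$-lines with
\[
\ltau\Kcal\cong\Kcal(Z-x_1)\qquad\text{and}\qquad\ltau\Qcal\cong\Qcal(x_2-Z).
\]
In all other cases the stack is proper over $X^2$.
\end{exa}

\begin{thebibliography}{LMB00}

\bibitem[ARH21]{ARH}
E.~Arasteh~Rad and U.~Hartl, \emph{Uniformizing the moduli stacks of global $G$-shtukas}, Int. Math. Res. Not. IMRN (2021), no.~21, 16121--16192.

\bibitem[CKP]{CKP}
Y.-G.~Choi, W.~Kim and J.~Park, \emph{On properness of moduli stacks of $\mathcal{D}^\times$-shtukas over ramified legs}, arXiv:2505.18977 (2025; revised version, 2026).

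\bibitem[Dri87]{Drinfeld}
V.~G.~Drinfeld, \emph{Cohomology of compactified moduli varieties of $F$-sheaves of rank $2$}, Zap. Nauchn. Sem. LOMI \textbf{162} (1987), 107--158.

\bibitem[HK21]{HK}
P.~Hamacher and W.~Kim, \emph{On $\mathsf{G}$-isoshtukas over function fields}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~75.

\bibitem[Kot85]{Kottwitz}
R.~E.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. \textbf{56} (1985), 201--220.

\bibitem[Laf97]{Lafforgue97}
L.~Lafforgue, \emph{Chtoucas de Drinfeld et conjecture de Ramanujan--Petersson}, Ast\'erisque \textbf{243} (1997).

\bibitem[Laf98]{Lafforgue98}
L.~Lafforgue, \emph{Une compactification des champs classifiant les chtoucas de Drinfeld}, J. Amer. Math. Soc. \textbf{11} (1998), 1001--1036.

\bibitem[Lau07]{Lau}
E.~Lau, \emph{On degenerations of $\mathcal{D}$-shtukas}, Duke Math. J. \textbf{140} (2007), 351--389.

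\bibitem[LMB00]{LMB}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Ergeb. Math. Grenzgeb. (3), vol.~39, Springer, 2000.

\bibitem[NV]{NV}
T.~Ngo~Dac and Y.~Varshavsky, \emph{On compactifications of stacks of shtukas}, arXiv:2612.09544 (2026).

\bibitem[Rei03]{Reiner}
I.~Reiner, \emph{Maximal orders}, London Math. Soc. Monographs (N.S.), vol.~28, Oxford University Press, 2003.

\end{thebibliography}
\end{document}
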